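\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathbf f}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{An irrational St\"uckrad--Vogel constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The St\"uckrad--Vogel constant $n(R)$ of a Noetherian local ring is the
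supremum of the ratio of colength to multiplicity over all ideals of
finite colength. Klein, Ma, Quy, Smirnov and Yao proved that it is
finite when $\widehat R$ is equidimensional. They asked whether the
supremum is attained, and whether the constant of a flat extension can
be bounded by those of the base and the closed fiber. We answer both
questions in the negative. Our main result is that $n(R)$ need not even
be rational: we construct a complete local ring of dimension~$7$ for
which it is an explicit cubic irrationality. The proof interprets
parameter ideals as complete intersection surfaces, on which we
establish a sharp multiplicity inequality coming from the group law of
an elliptic curve. We also find the least dimensions in which
attainment fails for complete rings and for complete domains, and we
show that $n(R[[z]])$ can be arbitrarily large while $n(R)$ is
arbitrarily close to~$1$.
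\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The colength of a parameter ideal in a Noetherian local ring $(R,\fm)$
is at least its multiplicity. The excess is a partial Euler
characteristic of Koszul homology, and it vanishes exactly when $R$ is
Cohen--Macaulay. In the 1990s, St\"uckrad and Vogel \cite{SV96} proposed
to measure this excess relative to the multiplicity. To a nonzero
finitely generated $R$-module~$M$ they attached the number
\[
  n(M)\;=\;\sup_I\ \frac{\ell(M/IM)}{e(I;M)},
\]
where $I$ runs over the proper ideals with $\ell(M/IM)<\infty$, and
$e(I;M)$ is the Hilbert--Samuel multiplicity, computed in dimension
$\dim M$. We call $n(M)$ the \emph{St\"uckrad--Vogel constant} of~$M$,
and we say that it is \emph{attained} if the supremum is a maximum.

The first problem about this constant was its finiteness. St\"uckrad and
Vogel conjectured that $n(M)<\infty$ if and only if $\widehat M$ is
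equidimensional. They proved the necessity of this condition and a
graded version of its sufficiency, and further cases were treated by
Allsop and Hoa \cite{AH00}. The conjecture was proved in full by Klein,
Ma, Quy, Smirnov and Yao \cite[Theorem~2.4]{KMQSY}.

Much less is known about the value of the constant; see the introduction
of \cite{MQS}. Over an infinite residue field, $n(M)$ is attained if $M$
is \emph{generalized Cohen--Macaulay}, meaning that $H^i_\fm(M)$ has
finite length for $i<\dim M$ \cite[Theorem~2.7]{KMQSY}. The constant
does not increase under localization, and it does not decrease under
flat local extension \cite[Theorem~2.8 and Corollary~2.9]{KMQSY}. These
results led to two questions in \cite[Section~2]{KMQSY}. Is $n(M)$
attained whenever it is finite? And for a flat local extension $R\to S$,
can $n(M\otimes_RS)$ be bounded above in terms of $n(M)$ and
$n(S/\fm S)$? The first question has a counterpart for the
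Lech--Mumford constant \cite{MS}, which bounds the reciprocal ratio.
There, attainment was recently proved by Chen and Liu \cite{CL} for
complete isolated singularities whose constant exceeds~$1$.

A positive answer to the first question would make every finite
St\"uckrad--Vogel constant rational. Our main result shows that even
this weaker statement is false.

\begin{thm}\label{t:main}
There is a complete equidimensional local $\CC$-algebra $R$ of
dimension~$7$ such that
\[
  n(R)\;=\;\frac{72\mu+3}{47\mu+2},
  \qquad\text{where}\qquad
  \mu=\tfrac43+\sqrt[3]{3}+\sqrt[3]{9}.
\]
In particular, $n(R)$ is irrational and is not attained.
\end{thm}

Complete local rings of dimension at most~$1$ and complete local domains
of dimension at most~$2$ are generalized Cohen--Macaulay. In each of
these two classes, attainment fails in the very next dimension.

\begin{thm}\label{t:small}
Over every infinite field there are a complete local ring of
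dimension~$2$ and a complete local domain of dimension~$3$ whose
St\"uckrad--Vogel constants are finite and not attained.
\end{thm}

The second question also has a negative answer, even when the closed
fiber is regular and hence has constant~$1$.

\begin{thm}\label{t:flat}
Over every infinite field, for every $\varepsilon>0$ and every integer
$u\ge1$, there is a complete local ring $R$ with $n(R)<1+\varepsilon$
and $n(R[[z]])=u+1$.
\end{thm}

\subsection*{Methods and results}
Computing $n(M)$ requires control of all systems of parameters at once.
We obtain it by taking $M$ to have codimension~$2$ over a power series
ring~$T$. A system of parameters for~$M$ then cuts out a complete
intersection surface in $\Spec T$. Conversely, any functions on a given
hypersurface singularity of dimension~$2$ can be realized as
restrictions of coordinates of~$T$, by embedding the singularity as a
graph. Thus $n(M)$ becomes an extremal problem for functions on surface
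singularities. Nagata's idealization converts modules into rings
without changing the constant (Lemma~\ref{l:ideal}).

Our extremal problem concerns three pairs of functions $a,b,c$, each
regarded as a map to~$\PP^1$. If three maps from a curve to~$\PP^1$ are
the $x$-coordinates of points $P$, $Q$ and $P+Q$ of an elliptic curve,
then the square roots of their degrees obey the triangle inequality
(Lemma~\ref{l:degree}). This relation among the maps is expressed by one
equation $H(a,b,c)=0$. We cannot force an arbitrary surface to satisfy
that equation. The central result, Theorem~\ref{t:ineq}, makes this
unnecessary: it shows that a surface on which the multiplicity of~$c$ is
too large loses a proportional amount of length modulo~$H$. This gives
the upper bound in Theorem~\ref{t:main} (Proposition~\ref{p:upper}).
The matching lower bound comes from the cone over the elliptic curve
itself, with $a,b,c$ given by multiplication by $p$, $q$ and $p+q$,
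where $p/q$ tends to~$\sqrt[3]{3}$ (Proposition~\ref{p:lower}).

The round cone of divisors on a product of elliptic curves is a familiar
source of irrational asymptotic invariants, through the work of Cutkosky
and Srinivas \cite{CS93}; see \cite{Cut20} for multiplicities of
filtrations. Those invariants are limits along a specified sequence. The
additional task here is to show that no ideal outside our sequence does
better than the limit.

Theorems~\ref{t:small} and~\ref{t:flat} are more elementary. They are
proved in Sections~\ref{s:small} and~\ref{s:flat}, which depend only on
Section~\ref{s:red}.

\section{Reduction to parameters and to modules}\label{s:red}

In this section we record two reductions that are used in all of our
constructions. Local rings are Noetherian and have infinite residue
fields. We refer to \cite[Sections~4.6 and~4.7]{BH93} and
\cite[Chapters~8 and~11]{HS06} for reductions of ideals and for the
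additivity and associativity of multiplicities. We often use that
$e(\ff;M)=\ell(M/\ff M)$ when $M$ is Cohen--Macaulay and $\ff$ is a
system of parameters for~$M$.

The first reduction is well known; compare the proof of
\cite[Theorem~2.7]{KMQSY}.

\begin{lemma}\label{l:sop}
The constant $n(M)$ is the supremum of $\ell(M/\ff M)/e(\ff;M)$ over the
systems of parameters $\ff$ for~$M$. If it is attained, then it is
attained by a system of parameters.
\end{lemma}

\begin{proof}
Replace an ideal by a minimal reduction of its image in $R/\Ann M$. The
multiplicity is unchanged, and the colength does not decrease.
\end{proof}

For a module $N$ over a ring~$B$, the \emph{idealization} $B\ltimes N$
of Nagata \cite{Nag62} is the $B$-algebra $B\oplus N$ in which $N$ is an
ideal of square zero.

\begin{lemma}\label{l:ideal}
Let $N$ be a finitely generated module over a local ring~$B$. The ring
$R=B\ltimes N$ and the $B$-module $M=B\oplus N$ have the same
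St\"uckrad--Vogel constant, and it is attained for one if and only if it
is attained for the other.
\end{lemma}

\begin{proof}
Let $I\subset R$ be a proper ideal of finite colength, with image
$\bar I$ in~$B$. Both ends of the exact sequence
$0\to N\to R\to B\to0$ are $R$-modules on which $R$ acts through~$B$.
Hence $e(I;R)=e(\bar I;M)$ by additivity, while
$\ell(R/I)\le\ell(M/\bar IM)$ by right exactness of the tensor product.
Conversely, each proper ideal of finite colength in~$B$ gives the same
ratio on~$M$ as its extension does on~$R$.
\end{proof}

\section{Pencils related by elliptic addition}\label{s:pencils}

From here through Section~\ref{s:lower} we work over~$\CC$. Fix an
elliptic curve $E$ with origin~$o$, and let $x\colon E\to\PP^1$ be the
quotient by $P\mapsto-P$. The line bundle
$\calL=x^*\calO(1)=\calO_E(2o)$ is symmetric. Consider the finite
morphism
\[
  \varphi\colon E\times E\longrightarrow\PP^1\times\PP^1\times\PP^1,
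  \qquad (P,Q)\longmapsto\bigl(x(P),\,x(Q),\,x(P+Q)\bigr).
\]
Its image $Y$ is an irreducible surface. It consists of the
$x$-coordinates of the triples of points with sum zero, so it is stable
under permuting the three factors. Over a general point $(x(P),x(Q))$ of
the first two factors lie exactly two points of~$Y$, with third
coordinates $x(P+Q)$ and $x(P-Q)$. Therefore $Y$ has tridegree
$(2,2,2)$.

\begin{defn}\label{d:H}
Write $a=(a_1,a_2)$, $b=(b_1,b_2)$ and $c=(c_1,c_2)$ for homogeneous
coordinates on the three factors. Let $H(a,b,c)$ be an irreducible
equation for~$Y$. It is homogeneous of degree~$2$ in each pair.
\end{defn}

In affine coordinates, $H$ is the third summation polynomial of
\cite{Sem04}; we shall not need a formula for it. The next lemma is the
triangle inequality for the canonical height over a function field.
Constant maps have degree zero.

\begin{lemma}\label{l:degree}
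Let $C$ be a smooth connected projective curve, and let
$f,g,h\colon C\to\PP^1$ be morphisms such that $(f,g,h)$ maps $C$
into~$Y$. Then for $0<\theta<1$,
\[
  \deg h\;\le\;\frac{\deg f}{\theta}+\frac{\deg g}{1-\theta}.
\]
\end{lemma}

\begin{proof}
Replace $C$ by the normalization of a component of
$C\times_Y(E\times E)$ that dominates~$C$. This multiplies all three
degrees by the same positive integer. We may thus assume that
$(f,g,h)=\varphi\circ(P,Q)$ for morphisms $P,Q\colon C\to E$. Since
$\calL$ is symmetric, the theorem of the cube \cite[Section~6]{Mum70}
shows that $P\mapsto\deg P^*\calL$ is a quadratic form on the group of
morphisms $C\to E$. This form is nonnegative, so
$\sqrt{\deg h}\le\sqrt{\deg f}+\sqrt{\deg g}$. Now square and apply the
Cauchy--Schwarz inequality.
\end{proof}

\section{Length detects failure of the addition law}\label{s:ineq}

We now pass from curves to surface singularities, and from degrees to
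multiplicities. We emphasize that the theorem below does not assume
$H(a,b,c)=0$.

The proof uses intersection theory on a resolution, so we first recall
the relevant facts. Let $(W,\fm)$ be a complete normal local
$\CC$-algebra of dimension~$2$ with residue field~$\CC$. Given finitely
many $\fm$-primary ideals, there is a resolution of singularities
$X\to\Spec W$ that is an isomorphism away from~$\fm$, has smooth
exceptional curves $C_1,\dots,C_r$, and makes each of the ideals
invertible \cite{Lip78}. On real divisors supported on these curves, the
pairing $\pair{D}{D'}=-D\cdot D'$ is positive definite
\cite[Lemma~14.1]{Lip69}. Write $v_i(D)$ for the coefficient of $C_i$
in~$D$, and set $d_i(D)=\pair{D}{C_i}$. Then
\begin{equation}\label{e:pair}
  \pair{D}{D'}=\sum_i v_i(D)\,d_i(D'),
\end{equation}
and the numbers $d_i(D)$ can be prescribed arbitrarily. If they are all
nonnegative, then $D$ is effective. Indeed, writing $D=D_+-D_-$ with
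effective divisors having no common component, we find
$0\le\pair{D}{D_-}\le-\pair{D_-}{D_-}$.

For an $\fm$-primary ideal $I$ with $I\calO_X=\calO_X(-Z_I)$, we have
$d_i(Z_I)\ge0$ for all~$i$ because $I\calO_X$ is globally generated.
Moreover $e(I;W)=\pair{Z_I}{Z_I}$ by \cite{Ram73}. If $I=(a_1,a_2)$,
then $(a_1:a_2)$ is a morphism $X\to\PP^1$ that pulls $\calO(1)$ back to
$\calO_X(-Z_I)$, so its degree on~$C_i$ equals $d_i(Z_I)$.

\begin{thm}\label{t:ineq}
Let $W$ be a complete Cohen--Macaulay local $\CC$-algebra of
dimension~$2$ with residue field~$\CC$. Let $a,b,c\in W^2$ be three
systems of parameters, generating ideals $\fa,\fb,\fc$, and set
$J=\bigl(c_1^6,\,c_2^6,\,H(a,b,c)\bigr)$. Then for $0<\theta<1$,
\[
  \ell(W/J)\;\le\;e(J;W)\;\le\;30\,e(\fc;W)+
  6\left(\frac{e(\fa;W)}{\theta^3}+\frac{e(\fb;W)}{(1-\theta)^3}\right).
\]
\end{thm}

\begin{proof}
The first inequality follows by passing to a minimal reduction of~$J$,
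since $W$ is Cohen--Macaulay. The second is linear in the
multiplicities. By the associativity formula it suffices to prove it for
$W/\fp$, where $\fp$ is a minimal prime. The normalization of $W/\fp$ is
finite and birational over $W/\fp$, and it is local with residue
field~$\CC$, so passing to it changes no multiplicity. We therefore
assume that $W$ is normal.

Choose a resolution as above for the ideals $\fa,\fb,\fc,J$, and put
\[
  Z=\frac{Z_\fa}{\theta}+\frac{Z_\fb}{1-\theta}.
\]
Let $\Sigma$ be the set of indices $i$ with $d_i(Z_\fc)>d_i(Z)$. The
pairs $a,b,c$ define a morphism $X\to\PP^1\times\PP^1\times\PP^1$. For
$i\in\Sigma$, it does not map $C_i$ into~$Y$, by Lemma~\ref{l:degree}.
The pullback of the equation of~$Y$ is $H(a,b,c)$, regarded as a section
of $\calO_X(-2Z_\fa-2Z_\fb-2Z_\fc)$. So for $i\in\Sigma$ the function
$H(a,b,c)$ has order exactly $2v_i(Z_\fa+Z_\fb+Z_\fc)$ along~$C_i$.
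Since $Z_\fa+Z_\fb\le Z$, we conclude that
\begin{equation}\label{e:bad}
  v_i(6Z_\fc-Z_J)\;\ge\;2\,v_i(2Z_\fc-Z)\qquad\text{for }i\in\Sigma.
\end{equation}
In addition $Z_J\le6Z_\fc$, because $c_1^6$ and $c_2^6$ lie in~$J$.

Let $U$ be the real divisor with $d_i(U)=d_i(Z_\fc)$ for $i\in\Sigma$
and $d_i(U)=0$ otherwise. Expanding by~\eqref{e:pair}, discarding the
nonnegative terms with $i\notin\Sigma$, and using~\eqref{e:bad} gives
\begin{equation}\label{e:first}
  \pair{6Z_\fc-Z_J}{Z_\fc}\;\ge\;2\pair{2Z_\fc-Z}{U}.
\end{equation}
Next set $G=Z_\fc-U$. By the definition of~$\Sigma$ we have
$0\le d_i(G)\le d_i(Z)$ for all~$i$. Hence $G$ is effective, and
$\pair{G}{G-Z}\le0$ by~\eqref{e:pair}. It follows that
\begin{equation}\label{e:second}
\begin{aligned}
  \pair{Z_\fc}{Z_\fc-Z}
  &=\pair{G}{G-Z}+\pair{2Z_\fc-Z}{U}-\pair{U}{U}\\
  &\le\pair{2Z_\fc-Z}{U}.
\end{aligned}
\end{equation}
Combining \eqref{e:first} and~\eqref{e:second}, and then using positive
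definiteness, we obtain
\[
  \pair{Z_J}{Z_\fc}\;\le\;4\pair{Z_\fc}{Z_\fc}+2\pair{Z_\fc}{Z}
  \;\le\;5\pair{Z_\fc}{Z_\fc}+\pair{Z}{Z}.
\]
As $Z_J\le6Z_\fc$ and all $d_i(Z_J)$ are nonnegative, this yields
\[
  e(J;W)=\pair{Z_J}{Z_J}\;\le\;6\pair{Z_\fc}{Z_J}
  \;\le\;30\,e(\fc;W)+6\pair{Z}{Z}.
\]
Finally, $Z$ is the convex combination of $Z_\fa/\theta^2$ and
$Z_\fb/(1-\theta)^2$ with weights $\theta$ and $1-\theta$. Convexity of
the quadratic form gives
$\pair{Z}{Z}\le e(\fa;W)/\theta^3+e(\fb;W)/(1-\theta)^3$.
\end{proof}

\begin{remark}
If $H(a,b,c)=0$, then $e(J;W)=36\,e(\fc;W)$. Optimizing over~$\theta$
turns Theorem~\ref{t:ineq} into the triangle inequality
\[
  e(\fc;W)^{1/4}\;\le\;e(\fa;W)^{1/4}+e(\fb;W)^{1/4}.
\]
The examples in Section~\ref{s:lower} give equality. The exponent $1/4$
is responsible for the cube roots in Theorem~\ref{t:main}.
\end{remark}

\section{Parameter ideals as complete intersection surfaces}\label{s:upper}

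In this section we define the ring of Theorem~\ref{t:main} and bound its
constant from above. Fix $\theta\in(0,1)$ by the condition
$\theta^3=3(1-\theta)^3$, so that
\begin{equation}\label{e:theta}
  \frac1{\theta^3}=\bigl(1+3^{-1/3}\bigr)^3=\mu
  \qquad\text{and}\qquad
  \frac1{(1-\theta)^3}=3\mu.
\end{equation}

\begin{defn}\label{d:ring}
In the ring $T=\CC[[a_1,a_2,b_1,b_2,c_1,c_2,z_1,z_2,z_3]]$, consider the
ideals
\begin{gather*}
  \fa=(a_1,a_2),\qquad\fb=(b_1,b_2),\qquad\fc=(c_1,c_2),\\
  \fq=(c_1^6,c_2^6),\qquad J=\fq+\bigl(H(a,b,c)\bigr).
\end{gather*}
Set
\[
  B=T/\fa\fb\fq
  \qquad\text{and}\qquad
  N=T/\fa\,\oplus\,(T/\fb)^{\oplus5}\,\oplus\,T/J,
\]
and let $M=B\oplus N$ and $R=B\ltimes N$.
\end{defn}

The minimal primes of $\fa\fb\fq$ are $\fa$, $\fb$ and~$\fc$. Thus $R$
is complete and equidimensional of dimension~$7$. By
Lemma~\ref{l:ideal} we have $n(R)=n(M)$, and we may regard $M$ as a
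$T$-module.

\begin{lemma}\label{l:generic}
The localizations of $M$ at $\fa$, $\fb$ and $\fc$ have lengths $2$, $6$
and~$47$, respectively.
\end{lemma}

\begin{proof}
The localizations of $B$ have lengths $1$, $1$ and~$36$, and $T/J$
vanishes at $\fa$ and at~$\fb$. It remains to show that $(T/J)_\fc$ has
length~$11$. This length is the dimension of
$K[c_1,c_2]/(c_1^6,c_2^6,H)$ over an algebraic closure~$K$ of the
fraction field of $T/\fc$.

Choose $P,Q\in E(K)$ with $x(P)=(a_1:a_2)$ and $x(Q)=(b_1:b_2)$. The
binary quadratic form $H$ has roots $x(P+Q)$ and $x(P-Q)$. These are
algebraically independent over~$\CC$, because $(P,Q)$ is a generic point
of $E\times E$ and $(P,Q)\mapsto(P+Q,P-Q)$ is an isogeny. In particular,
$(c_1/c_2)^6$ takes different values at the two roots. The ring
$K[c_1,c_2]/(H)$ has Hilbert function $1,2,2,\dots$, and we have just
seen that $c_1^6$ and $c_2^6$ span its part of degree~$6$. The required
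dimension is therefore $1+5\cdot2=11$.
\end{proof}

The colength of a product of ideals is controlled by the following
observation.

\begin{lemma}\label{l:product}
Let $W$ be a Cohen--Macaulay local ring of dimension~$2$. If $I$ is a
parameter ideal and $I'$ has finite colength, then
\[
  \ell(W/II')\le\ell(W/I)+2\,\ell(W/I'),
\]
with equality if $I\subseteq I'$.
\end{lemma}

\begin{proof}
Let $I=(g_1,g_2)$. The Koszul presentation of~$I$ exhibits $I/II'$ as
the cokernel of the map $(-g_2,g_1)\colon W/I'\to(W/I')^2$. This map is
zero if $I\subseteq I'$.
\end{proof}

Now let $\ff=f_1,\dots,f_7$ be elements of $T$ that form a system of
parameters for~$M$, and set $W=T/\ff T$. The ideals $\fa W$, $\fb W$ and
$\fc W$ have finite colength. Since they have two generators each,
$\dim W\le2$. Therefore $W$ is a complete intersection of dimension~$2$,
in which $a$, $b$ and $c$ are systems of parameters. We attach to~$\ff$
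the positive integers
\begin{gather*}
  \alpha=\ell(W/\fa W),\qquad\beta=\ell(W/\fb W),\qquad
  \gamma=\ell(W/\fc W),\\
  \delta=\alpha+3\beta,\qquad\lambda=\ell(W/JW).
\end{gather*}

\begin{prop}\label{p:formula}
For every system of parameters $\ff$ for~$M$,
\[
  e(\ff;M)=47\gamma+2\delta
  \qquad\text{and}\qquad
  \ell(M/\ff M)\le36\gamma+3\delta+\lambda.
\]
Equality holds on the right if $\fa W\subseteq\fb W$ and
$\fq W\subseteq\fa\fb W$.
\end{prop}

\begin{proof}
Since $T/\fa$ is regular, $e(\ff;T/\fa)=\ell(T/(\fa+\ff T))=\alpha$, and
similarly for $\fb$ and~$\fc$. The associativity formula and
Lemma~\ref{l:generic} give $e(\ff;M)=2\alpha+6\beta+47\gamma$.

As $W$ is Cohen--Macaulay, $\ell(W/\fq W)=36\gamma$. Two applications of
Lemma~\ref{l:product} show that
\[
  \ell(B/\ff B)=\ell(W/\fa\fb\fq W)
  \le36\gamma+2\,\ell(W/\fa\fb W)
  \le36\gamma+2\alpha+4\beta,
\]
with equality under the stated inclusions. Now add
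$\ell(N/\ff N)=\alpha+5\beta+\lambda$.
\end{proof}

\begin{prop}\label{p:upper}
We have $n(M)\le(72\mu+3)/(47\mu+2)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:sop} it suffices to consider a system of
parameters~$\ff$. The inclusion $\fq\subseteq J$ gives
$\lambda\le36\gamma$. The numbers $\alpha,\beta,\gamma$ are the
multiplicities of $\fa,\fb,\fc$ on~$W$, so Theorem~\ref{t:ineq}
and~\eqref{e:theta} give $\lambda\le30\gamma+6\mu\delta$. With
$t=\gamma/\delta$, Proposition~\ref{p:formula} now yields
\[
  \frac{\ell(M/\ff M)}{e(\ff;M)}\;\le\;
  \min\left\{\frac{72t+3}{47t+2},\ \frac{66t+6\mu+3}{47t+2}\right\}.
\]
The first function of $t>0$ is increasing, because $72\cdot2>47\cdot3$.
The second is decreasing, because $66\cdot2<47(6\mu+3)$. They agree at
$t=\mu$, where their value is the asserted bound.
\end{proof}

\section{Elliptic cones compute the constant}\label{s:lower}

It remains to find systems of parameters for which the estimates of
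Section~\ref{s:upper} are asymptotically exact. All of them will define
the same surface singularity, embedded in $\Spec T$ in different ways.

The section ring
\[
  S=\bigoplus_{m\ge0}H^0\bigl(E,\calO_E(mo)\bigr)
\]
has a presentation $\CC[z_1,z_2,z_3]/(F)$, where $\deg z_i=i$ and $F$ is
a Weierstrass equation, homogeneous of degree~$6$. Thus $S$ is
Cohen--Macaulay, with Hilbert series $(1-s+s^2)/(1-s)^2$. Two elements
of~$S_m$ without a common zero on~$E$, where $m>0$, form a regular
sequence. The quotient of $S$ by them has Hilbert series
\begin{equation}\label{e:hilb}
  (1-s+s^2)(1+s+\dots+s^{m-1})^2,
\end{equation}
so it has length $m^2$ and vanishes in degrees greater than~$2m$.

\begin{prop}\label{p:lower}
Let $p$ and $q$ be positive integers with $p^2>2q^2$. There is a system
of parameters $\ff$ for~$M$ such that
\[
  \frac{\ell(M/\ff M)}{e(\ff;M)}=\frac{72t+3}{47t+2},
  \qquad\text{where}\qquad
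  t=\frac{(p+q)^4}{p^4+3q^4}.
\]
\end{prop}

\begin{proof}
Write $[m]\colon E\to E$ for multiplication by~$m$. Since $\calL$ is
symmetric, $[m]^*\calL\cong\calO_E(2m^2o)$ \cite[Section~6]{Mum70}.
Hence $x\circ[m]$ is given by a pair of elements of $S_{2m^2}$ without a
common zero. Choose such pairs for $m=p$, $m=q$ and $m=p+q$, and lift
them to pairs $\tilde a$, $\tilde b$ and $\tilde c$ of homogeneous
elements of $\CC[z_1,z_2,z_3]$. Let $\ff$ consist of the seven elements
\[
  F,\qquad a_i-\tilde a_i,\qquad b_i-\tilde b_i,\qquad c_i-\tilde c_i
  \qquad(i=1,2).
\]
Then $W=T/\ff T$ is the completion of~$S$, and the images of $a,b,c$ in
$W$ are the three chosen pairs. Each pair generates an ideal of finite
colength, so $\ff$ is a system of parameters for~$M$.
By~\eqref{e:hilb},
\[
  \alpha=4p^4,\qquad\beta=4q^4,\qquad\gamma=4(p+q)^4,
\]
and therefore $\gamma/\delta=t$.

The element $H(a,b,c)\in S$ is the pullback of the equation of~$Y$ along
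the morphism $\varphi\circ([p],[q])$, whose image lies in~$Y$. So it is
zero, whence $JW=\fq W$ and $\lambda=36\gamma$.

We finally check the two inclusions in Proposition~\ref{p:formula}.
By~\eqref{e:hilb}, every homogeneous element of degree greater than
$4q^2$ lies in $\fb W$, and every one of degree greater than $4p^2$ lies
in $\fa W$. The elements $a_i$ have degree $2p^2>4q^2$, so
$\fa W\subseteq\fb W$. The elements $c_i^3$ have degree $6(p+q)^2$, so
they lie in both $\fa W$ and $\fb W$. Consequently
$c_i^6\in\fa\fb W$. Proposition~\ref{p:formula} now gives
$\ell(M/\ff M)=72\gamma+3\delta$ and $e(\ff;M)=47\gamma+2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $R$ be the ring in Definition~\ref{d:ring}, and let $p/q$ tend to
$\sqrt[3]{3}=\theta/(1-\theta)$. Since $\sqrt[3]{3}>\sqrt2$,
Proposition~\ref{p:lower} eventually applies, and its parameter~$t$
tends to
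\[
  \frac1{\theta^4+3(1-\theta)^4}
  =\frac1{\theta^4+\theta^3(1-\theta)}=\frac1{\theta^3}=\mu.
\]
Together with Proposition~\ref{p:upper} and Lemma~\ref{l:ideal}, this
proves the formula for $n(R)$. The number $\mu$ has degree~$3$ over
$\mathbb Q$, and so does $n(R)$, because $72\cdot2-47\cdot3\ne0$.
\end{proof}

\begin{remark}
The polynomial $H$ is homogeneous. Placing the generators of~$N$ in
degree~$1$ therefore exhibits $R$ as the completion of a standard graded
algebra. This ring is not reduced, and we do not know whether the
constant of a domain can be irrational.
\end{remark}

\section{Failure of attainment in the lowest dimensions}\label{s:small}

This section proves Theorem~\ref{t:small}. In both examples the ring
fails to be Cohen--Macaulay along a smooth curve, and is more singular
at the closed point than elsewhere on that curve. The supremum is
approached by parameter ideals concentrated along the curve, as in the
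proof of the localization inequality \cite[Theorem~2.8]{KMQSY}. From now
on $k$ is any infinite field, and the notation of
Sections~\ref{s:pencils}--\ref{s:lower} is no longer in force.

\begin{prop}\label{p:two}
Let $B=k[[y,z,w]]/(zw-y^2)$ and $\fp=(y,w)B$. The two-dimensional ring
$R=B\ltimes B/\fp$ has $n(R)=2$, and this constant is not attained.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:sop} and~\ref{l:ideal}, we must study the ratios
$1+v/\ell(B/\ff B)$, where $\ff=f_1,f_2$ is a system of parameters
of~$B$ and $v=\ell(B/(\fp+\ff B))$. Such a ratio is at most~$2$, with
equality only if $\ff B=\fp+\ff B=(y,w,z^v)B$. In $k[[y,z,w]]$ the ideal
$(y,w,z^v)$ needs three generators, and its product with the maximal
ideal contains $zw-y^2$. Its image in~$B$ therefore still needs three
generators, and equality is impossible. On the other hand,
$\ff=y,\,w-z^m$ gives the ratio $1+m/(m+1)$.
\end{proof}

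To obtain a domain, we let the curve appear as the quotient of a
Cohen--Macaulay ring by a subring. Koszul homology then computes the
excess of colength over multiplicity.

\begin{prop}\label{p:three}
The three-dimensional complete semigroup ring
\[
  R=k[[s^2,\,st,\,t^2,\,x^2,\,x^3,\,xst,\,xt^2]]\subset k[[s,t,x]]
\]
has $n(R)=3/2$, and this constant is not attained.
\end{prop}

\begin{proof}
Put $z=s^2$, $y=st$ and $w=t^2$, and consider the Cohen--Macaulay ring
$B=k[[x,y,z,w]]/(zw-y^2)$ with its ideal $I=(x^2,y,w)B$. The monomials
of~$B$ outside~$R$ are the elements $xz^i$ for $i\ge0$. Thus
$R=k[[z]]+I$, and $B/R\cong R/I=k[[z]]$ as $R$-modules.

Let $\ff=f_1,f_2,f_3$ be a system of parameters of~$R$, whose image in
$k[[z]]$ generates the ideal $(z^v)$. As $\dim B/R=1$, we have
$e(\ff;R)=e(\ff;B)=\ell(B/\ff B)$. Over $k[[z]]$, the Koszul complex
of~$\ff$ is isomorphic to that of $z^v,0,0$. Hence $H_0(\ff;B/R)$ and
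$H_1(\ff;B/R)$ have lengths $v$ and~$2v$. Since $H_1(\ff;B)=0$, there is
an exact sequence
\[
  0\to H_1(\ff;B/R)\to R/\ff R\to B/\ff B\to H_0(\ff;B/R)\to0,
\]
and therefore
\[
  \frac{\ell(R/\ff R)}{e(\ff;R)}=1+\frac{v}{\ell(B/\ff B)}.
\]
The ideal $I+\ff B=(x^2,y,w,z^v)B$ has colength~$2v$. It needs four
generators, by the argument in Proposition~\ref{p:two}, so it strictly
contains $\ff B$. The displayed ratio is thus less than $3/2$. For
$\ff=x^2,\,y,\,w-z^m$ it equals $1+m/(2m+2)$. Now apply
Lemma~\ref{l:sop}.
\end{proof}

\section{Unbounded growth under adjoining a variable}\label{s:flat}

In Proposition~\ref{p:lower}, auxiliary variables allowed us to cut out
the graph of a map by a system of parameters. The same device proves
Theorem~\ref{t:flat}. We choose a monomial curve that is poorly
approximated by complete intersections, although the graph of its
parametrization is smooth.

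\begin{proof}[Proof of Theorem~\ref{t:flat}]
Choose an integer $h\ge2$ with $uh/2^{h-1}<\varepsilon$, and put
$m=2^h$. Let $T=k[[x_h,x_{h+1},\dots,x_{2h-1}]]$, and let $\fp$ be the
kernel of the map $T\to k[[t]]$ sending $x_j$ to~$t^j$. Define
\[
  B=T/(x_h^m),\qquad N=T/\bigl(\fp+(x_h^m)\bigr),\qquad
  R=B\ltimes N^{\oplus u}.
\]
The ring $B$ is Cohen--Macaulay of dimension $h-1\ge1$. The
normalization of $T/\fp$ is $k[[t]]$, so the colength of a nonzero
principal ideal of $T/\fp$ is the order in~$t$ of its generator. In
particular, $\ell(N)=hm$.

Let $\ff=f_1,\dots,f_{h-1}$ be elements of $T$ that form a system of
parameters for~$B$. The corresponding ratio for $B\oplus N^{\oplus u}$
is $1+u\rho$, where $\rho=\ell(N/\ff N)/\ell(B/\ff B)$. In a regular
local ring, the colength of a system of parameters is at least the
product of the orders of its elements. Hence
\[
  \ell(B/\ff B)\ge m\prod_i\ord(f_i).
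\]
If every $f_i$ has order at least~$2$, then
$\rho\le hm/(2^{h-1}m)=h/2^{h-1}$. Otherwise some $f_i$ has a nonzero
linear part. The square of the maximal ideal of~$T$ maps into
$(t^{2h})$, so the image of this $f_i$ has order less than $2h$ in~$t$.
Then $\ell(N/\ff N)<2h$, and $\rho<2h/m=h/2^{h-1}$.
Lemmas~\ref{l:sop} and~\ref{l:ideal} give
$n(R)\le1+uh/2^{h-1}<1+\varepsilon$.

Now consider $R[[z]]=B[[z]]\ltimes N[[z]]^{\oplus u}$. The ring $B[[z]]$
is Cohen--Macaulay of dimension~$h$, and $N[[z]]$ is a quotient of it of
dimension $1<h$. The ratios are again of the form $1+u\rho$, with
$\rho\le1$. The $h$ elements $x_j-z^j$ form a system of parameters of
$B[[z]]$, and they generate an ideal of $T[[z]]$ that contains~$\fp$.
Modulo these elements, both $B[[z]]$ and $N[[z]]$ become
$k[[z]]/(z^{hm})$. For this system $\rho=1$, so $n(R[[z]])=u+1$.
\end{proof}

\begin{remark}
Theorem~\ref{t:flat} excludes any bound for $n(M\otimes_RS)$ that stays
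bounded when $n(M)$ and $n(S/\fm S)$ do. The dimension and the
multiplicity of~$R$ grow with~$u$ in our examples, so bounds that also
involve these invariants remain possible.
\end{remark}

\end{document}
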